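# A sharp finiteness criterion for amoebas of holomorphic almost periodic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favorov proved that the complement of the amoeba of a holomorphic almost periodic function has locally finitely many components if the spectrum lies in a free subgroup of $\mathbb R^p$. We determine all countable groups $G\subset\mathbb R^p$ with this property: they are those for which $G\cap L$ is free for every line $L$. For $p\ge2$ this class contains non-free groups. For arbitrary $G$, the orders of the components lie locally in finitely many cosets of the rational span of the non-free sections $G\cap L$. We also make the geometric dependence in Favorov's inequality for the orders explicit, and show that it cannot be removed.

## 1. Known and new results

Let $\Omega\subset\mathbb R^p$ be a convex domain and $T_\Omega=\mathbb R^p+i\Omega$. For a countable subgroup $G\ne0$ of $\mathbb R^p$, let $AP_G(\Omega)$ be the set of nonzero holomorphic almost periodic functions on $T_\Omega$ with spectrum in $G$. The *amoeba* $\mathcal A_f$ is the closure in $\Omega$ of $\{\operatorname{Im}z:f(z)=0\}$.

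For $y\notin\mathcal A_f$ one has $\arg f(x+iy)=\langle c(y),x\rangle+O(1)$. The vector $c(y)$ is the *order*, or mean motion. It is constant on each component of $\Omega\setminus\mathcal A_f$, and distinct components have distinct orders [F]. Below, "free" means free abelian, and lines $L$ pass through $0$.

### Previous results

The one-variable theory is due to Jessen and Tornehave [JT]. In several variables, Ronkin [R] proved that the number of components is locally finite for linear restrictions of periodic functions. The best general result I know of is the following.

**Theorem (Favorov [F]).** *Let $f\in AP_G(\Omega)$ and let $D\Subset\Omega$ be a convex domain.*

1. *All orders belong to $G$.*
2. *There are rationally independent $\lambda^1,\dots,\lambda^k\in G$ such that the difference $d$ of the orders of any two components $D_0,D_1$ of $D\setminus\mathcal A_f$ satisfies*
$$d=\sum r_j\lambda^j,\qquad r\in\mathbb Q^k,\qquad \|r\|\le M\|d\|. \tag{1}$$
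*Here $M$ depends on $f$, on $D$, and on the spherical measure $\omega$ of the set of directions from $D_0$ to $D_1$.*
3. *If $G$ is free, then $D\setminus\mathcal A_f$ has finitely many components.*

The proof in [F] gives no explicit dependence of $M$ on $\omega$. For $p=1$, one constant serves all pairs [JT]. Assertion 3 is the general finiteness theorem recorded in the survey [FR] and in [S]. Later work bounds the number of components for finite exponential sums [S] and treats higher codimension [FGS].

### New results

Define
$$W(G)=\operatorname{span}_{\mathbb Q}\ \bigcup\{G\cap L:\ L\text{ is a line and }G\cap L\text{ is not free}\}.$$

**Theorem 1.** *Let $f\in AP_G(\Omega)$ and let $D\subset\Omega$ be compact. The orders $c(y)$, $y\in D\setminus\mathcal A_f$, lie in finitely many cosets of $W(G)$.*

**Theorem 2.** *For given $G$ and $\Omega$, the following are equivalent.*

* (a) *For every $f\in AP_G(\Omega)$, each compact subset of $\Omega$ meets only finitely many components of $\Omega\setminus\mathcal A_f$.*
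* (b) *$G\cap L$ is free for every line $L$.*

The implication (b)$\Rightarrow$(a) is the case $W(G)=0$ of Theorem 1. The converse is a one-variable statement of the kind studied in [JT]. I include a direct proof of it but claim no novelty for it.

**Example.** Let $\alpha\in\mathbb Z_2\setminus\mathbb Q$ be a $2$-adic integer, and consider the classical group of Pontryagin type
$$G=\{(u,v)\in\mathbb Z[1/2]^2:\ u+\alpha v\in\mathbb Z_2\}\subset\mathbb R^2 .$$
It has rank two and unbounded denominators, so it is not free. If $m,n$ are coprime integers, then $m+\alpha n\neq0$, so the numbers $t$ with $t(m,n)\in G$ are rationals with bounded denominators. Thus every $G\cap L$ is cyclic, and (a) holds.

If the same abstract group is embedded in a line, (a) fails. So finiteness is not determined by the isomorphism type of $G$.

The last theorem concerns assertion 2.

**Theorem 3.** (a) *Let $f\in AP_G(\Omega)$ and let $D\subset\Omega$ be compact and convex. There are rationally independent $\lambda^1,\dots,\lambda^k\in G$, a finite nonempty set $\Lambda\subset G\setminus\{0\}$ and a constant $C$ with the following property. For all $y^0,y^1\in D\setminus\mathcal A_f$, with $\nu=y^1-y^0$ and $d=c(y^1)-c(y^0)$,*
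$$d=\sum r_j\lambda^j,\qquad r\in\mathbb Q^k,\qquad \|r\|\,\min_{\lambda\in\Lambda}|\langle\lambda,\nu\rangle|\le C\,|\langle d,\nu\rangle| . \tag{2}$$
*In particular, for $p\ge2$ one can take $M=C'(f,D)/\omega$ in* (1).

(b) *For every $p\ge2$ there are an entire almost periodic $f$ and a ball $D$ such that no choice of $\lambda^1,\dots,\lambda^k$ and $M$ makes* (1) *hold for all pairs of components.*

### Plan of the proof of Theorem 1

We study the limits of real translates of an auxiliary function built from $f$. An irreducible component of the zero set of such a limit is called unstable if it splits for nearby limits. The limits having an unstable component form a meagre set (§3). The relevant unstable components follow a hyperplane $L^\perp$ (§4). If $G\cap L$ is free, this lets us avoid them by small continuous deformations. Once they are avoided, winding numbers stabilise (§5).

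## 2. Preliminaries

Let $K$ be the dual of the discrete group $G$. It is a compact connected metrizable group. We write it additively, denote its characters by $\chi_\lambda$, and fix an invariant metric $|\xi-\eta|$.

Let $\mathfrak g=\operatorname{Hom}(G,\mathbb R)$ with the topology of pointwise convergence. A rational basis of $\mathbb QG$ identifies $\mathfrak g$ with a finite or countable power of $\mathbb R$. Define $\iota:\mathfrak g\to K$ by $\chi_\lambda(\iota a)=e^{ia(\lambda)}$. We regard $x\in\mathbb R^p$ as the element $\lambda\mapsto\langle\lambda,x\rangle$ of $\mathfrak g$.

For a subspace $V\subset\mathbb R^p$, the closure of $\iota V$ is the annihilator of $G\cap V^\perp$. In particular $\iota\mathbb R^p$ is dense. So is $\iota(\mathbb Ry)$ if $y$ is *generic*, meaning that $\langle\lambda,y\rangle\ne0$ for all $\lambda\in G\setminus\{0\}$.

By Bochner–Fejér approximation, each $f\in AP_G(\Omega)$ determines a continuous function $F$ on $K\times\Omega$ such that the functions
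$$f_\xi(x+iy)=F(\xi+\iota x,y)$$
are holomorphic and $f_0=f$; compare [FGS]. No $f_\xi$ vanishes identically. By Hurwitz's theorem and compactness, $y\notin\mathcal A_f$ if and only if $F(\cdot,y)$ has no zeros.

Every zero-free continuous function $R$ on $K$ has the form $\chi_d e^h$, with $d\in G$ and $h$ continuous [vK]. For $R=F(\cdot,y)$ we have $d=c(y)$. The increment of $\arg R$ along the path $\xi+\iota(ta)$, $0\le t\le1$, is therefore
$$I_R(\xi,a)=a(d)+\operatorname{Im}h(\xi+\iota a)-\operatorname{Im}h(\xi). \tag{3}$$
It follows that $I_R(\xi,a+b)=I_R(\xi,a)+I_R(\xi+\iota a,b)$.

## 3. Stable components

In §§3–4, assume $p\geq 2$. Let $\Omega_0$ be an open ball centred at $0$, put $T=T_{\Omega_0}$, and let $\Phi\in AP_G(\Omega_0)$. Let $Z_\xi\subset T$ be the zero set of $\Phi_\xi$. Let $\mathcal H(\xi)$ be the collection of all unions of irreducible components of $Z_\xi$, including the empty union. The *multiplicity* of a component is the generic order of $\Phi_\xi$ on it.

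Limits of closed subsets of $T$ are Kuratowski limits. This convergence makes the closed subsets of $T$ a compact metrizable space.

A *box* for $\xi$ is a polydisc $P=P'\times P''\Subset T$, in linear coordinates $(\zeta,w)\in\mathbb C^{p-1}\times\mathbb C$, such that $\Phi_\xi\ne0$ on $\overline{P'}\times\partial P''$. Its *degree* is the degree of the Weierstrass polynomial of $\Phi_\xi$ in $P$. It is a box of the same degree for all $\eta$ near $\xi$.

If $A\in\mathcal H(\eta)$ meets a box $P$ for $\eta$, then $A\cap P$ is the zero set of a monic factor of the Weierstrass polynomial. In particular,
$$A\cap P\text{ has a point over every }\zeta\in P'. \tag{4}$$

**Lemma 4.** *If $\xi_n\to\xi$, $A_n\in\mathcal H(\xi_n)$ and $A_n\to A$, then $A\in\mathcal H(\xi)$.*

*Proof.* Clearly $A\subset Z_\xi$. In a box around a point of $A$, the monic polynomials defining $A_n$ have bounded degrees and bounded coefficients. By Montel's theorem and continuity of roots, $A$ is there the zero set of a monic polynomial with holomorphic coefficients. Thus $A$ is an analytic subset of $T$ of pure codimension one, contained in $Z_\xi$. ∎

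Call $z\in Z_\xi$ *stable* if it lies in a box in which, for all $\eta$ near $\xi$,
$$\Phi_\eta=(w-h_\eta(\zeta))^m\,u_\eta \tag{5}$$
with $h_\eta,u_\eta$ holomorphic and $u_\eta$ zero-free. The functions $h_\eta,u_\eta$ then depend continuously on $\eta$. A component is *stable* if it contains a stable point, and *unstable* otherwise. Put
$$\mathcal U=\{\xi\in K:\ Z_\xi\text{ has an unstable component}\}.$$

**Lemma 5.**

* (a) *Let $z$ be a smooth point of $Z_\xi$ on a stable component $S$. Then* (5) *holds in a small box centred at $z$, in any linear coordinates whose $w$-axis is transverse to $S$ at $z$.*
* (b) *If the sets $A_n$ in Lemma 4 consist of unstable components, so does $A$.*
* (c) *$\mathcal U$ is meagre in $K$.*

*Proof.* (a) Let $m$ be the multiplicity of $S$. Let $Z^m_\eta$ be the union of the components of $Z_\eta$ of multiplicity at least $m$. If $\xi_n\to\xi$, every subsequential limit of $Z^m_{\xi_n}$ contains an open piece of $S$ near a stable point. By Lemma 4 it contains all of $S$.

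Take a box of degree $m$ centred at $z$. It follows that $Z_\eta^m$ meets this box for all $\eta$ near $\xi$. The Weierstrass polynomial of $\Phi_\eta$ then has degree $m$ and is divisible by the $m$-th power of a nonconstant monic polynomial. This gives (5).

(b) The stable pairs $(\xi,z)$ form a relatively open subset of $\{(\xi,z):z\in Z_\xi\}$.

(c) Consider the countably many polydiscs $P\Subset T$ with rational centres and radii, in the standard coordinates taken in any order. Let $K_{P,m}$ be the open set of those $\xi$ for which $P$ is a box of degree $m$. Let $K'_{P,m}$ be its relatively closed subset on which the Weierstrass polynomial is the $m$-th power of a polynomial of degree one.

The sets $K'_{P,m}\setminus\operatorname{int}K'_{P,m}$ are nowhere dense. Suppose $\xi$ lies in none of them. Every component of $Z_\xi$ contains a smooth point of $Z_\xi$, and this point lies in some $P$ with $\xi\in K'_{P,m}$. Hence the component is stable. ∎

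## 4. Components follow hyperplanes

**Proposition 6.** *Let $y\in\Omega_0$ be generic and put $\Sigma=\mathbb R^p+i[-1,1]y$. Suppose that $S_0\in\mathcal H(\xi_0)$ meets $\Sigma$ and has positive distance from both $\mathbb R^p+iy$ and $\mathbb R^p-iy$. Then there are a linear hyperplane $V\subset\mathbb R^p$ and a compact set $X\subset T$ such that $S_0$ meets $v+X$ for every $v\in V$.*

*Proof.* Let $\mathcal M$ be the compact set of all limits $(\eta,A)$ of sequences $(\xi_0+\iota x_n,\ S_0-x_n)$ with $x_n\in\mathbb R^p$. For such a limit, $A\in\mathcal H(\eta)$ and $A$ misses $\mathbb R^p\pm iy$.

The order of vanishing of $\Phi_\eta$ at $z$ is upper semicontinuous in $(\eta,z)$. By compactness and translation, it is bounded on $K\times\Sigma$. Let $m$ be the largest multiplicity of a component $S$ of $A$ that meets $\Sigma$, over all $(\eta,A)\in\mathcal M$. Call $(\eta,S)$ a *top pair* if it attains this maximum. Top pairs are preserved by real translations.

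Write $z=\zeta+wy$ with $\zeta\in y^\perp\otimes\mathbb C$. Then $\Sigma=\{\zeta\text{ real},\ |\operatorname{Im}w|\le1\}$. No $\Phi_\eta$ vanishes on a whole line $x+\mathbb Ry$ with $x$ real, because $\iota(\mathbb Ry)$ is dense. So, for $(\eta,A)\in\mathcal M$, each point of $A\cap\Sigma$ has arbitrarily small boxes in these coordinates, and we may assume $|\operatorname{Im}w|<1$ on them. We get two facts.

**(P1)** Let $(\eta_n,S_n)$ be top pairs and let $z_n\in S_n\cap\Sigma$ have $\operatorname{Re}z_n=0$. Along a subsequence, $\eta_n\to\eta$ and $z_n\to z\in S$, where $(\eta,S)$ is a top pair and every point of $S\cap\Sigma$ is a limit of points of $S_n\cap\Sigma$.

Indeed, pass to a subsequence along which $S_n$ converges, and take a component $S$ of the limit through $z$. Its multiplicity is at least $m$. Since $\mathcal M$ is compact, $(\eta,S)$ is a top pair. The last assertion follows from (4).

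**(P2)** Let $(\eta,S)$ be a top pair, $z\in S\cap\Sigma$, and $a\in y^\perp$ a unit vector. There is $z'\in S\cap\Sigma$ with $\langle a,z'-z\rangle>0$ at which $\Phi_\eta$ has order exactly $m$.

Indeed, in a box at $z$, the points of $S$ of order greater than $m$ project onto an analytic subset of $P'$ of dimension at most $p-2$. This subset contains no open set of real points $\zeta$. Now apply (4).

For a top pair $(\eta,S)$, call $z\in S\cap\Sigma$ *$\rho$-good* if the $m$-th derivative of $\Phi_\eta$ at $z$ has norm at least $\rho$. In the next three steps the constants are independent of the top pair. In each argument by contradiction, we translate so that $\operatorname{Re}z_n=0$ and pass to subsequences.

**Step 1.** *There is $\rho>0$ such that, for each $z\in S\cap\Sigma$ and each unit vector $a\perp y$, some $2\rho$-good point $z'\in S$ satisfies $\langle a,z'-z\rangle\ge\rho$.*

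Otherwise take counterexamples $(\eta_n,S_n,z_n,a_n)$ for $\rho=1/n$, with limit $(\eta,S,z,a)$ as in (P1). Choose $z'$ by (P2), and approximate it by points of $S_n\cap\Sigma$. These points satisfy the assertion with a fixed $\rho>0$, a contradiction.

**Step 2.** *There is $r>0$ such that, for each $\rho$-good point $z\in S$, the ball $\overline B(z,r)$ lies in $T$ and meets no component of $Z_\eta$ except $S$.*

Otherwise there are $\rho$-good points $z_n\to z$ and other components $S_n'$ with $\operatorname{dist}(z_n,S_n')\to0$. The limit $\Phi_\eta$ has order $m$ at $z$. In suitable coordinates there is therefore a box of degree $m$ around $z$. For large $n$ both $S_n$ and $S'_n$ meet this box, so its degree is at least $m+1$. This is a contradiction.

**Step 3.** *There is $\delta>0$ with the following property. For each $\rho$-good $z\in S$ and each unit vector $a\perp y$, there is a $\rho$-good $z'\in S$ such that*

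* *$\langle a,z'-z\rangle\ge\rho/2$ and $|z'-z|\le1/\delta$;*
* *if $|\xi-\eta|\le\delta$ and $A\in\mathcal H(\xi)$ meets $\overline B(z,r)\cup\overline B(z',r)$, then $A$ meets both $B(z,r/2)$ and $B(z',r/2)$.*

Otherwise take counterexamples for $\delta=1/n$, with limit $(\eta,S,z,a)$ as in (P1). The point $z$ is $\rho$-good. Choose $z'$ by Step 1, and choose $z_n'\in S_n\cap\Sigma$ tending to $z'$.

For large $n$ the point $z'_n$ is $\rho$-good and satisfies the first condition. So the second condition fails for some $\xi_n\to\eta$ and $A_n\in\mathcal H(\xi_n)$. We may assume $A_n\to A\in\mathcal H(\eta)$. Then $A$ meets $\overline B(z,r)\cup\overline B(z',r)$, so $A\supset S$ by Step 2. Hence $z,z'\in A$, and $A_n$ meets both smaller balls for large $n$. This is a contradiction.

**Step 4: a set that nearby hypersurfaces must follow.** Fix a top pair $(\eta,S)$ and a $\rho$-good point $z_0$ with $\operatorname{Re}z_0=0$. Let $\widetilde Q$ be the set of points reached from $z_0$ by finitely many moves $z\mapsto z'$ as in Step 3. Put $Q=\operatorname{Re}\widetilde Q$.

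Every nonzero $a\perp y$ is unbounded on $Q$ as a linear functional. Each point of $Q$ is joined to $0$ by a polygonal path lying within distance $1/\delta$ of $Q$. Applying Step 3 along chains of moves, in either direction, gives:

$(*)$ If $|\xi-\eta|\le\delta$ and $A\in\mathcal H(\xi)$ meets $B(z,r)$ for one $z\in\widetilde Q$, then $A$ meets $B(z,r/2)$ for every $z\in\widetilde Q$.

Put $N=2(p+1)(p+2)$ and define
$$E=\{t\in\mathbb R^p:\ S_0-t\text{ meets }B(z,r/2)\text{ for all }z\in\widetilde Q\},$$
$$\Delta=\Big\{\operatorname{Re}(z-z'):\ z,z'\in\widetilde Q,\ \ |\operatorname{Im}(z-z')|\le \frac r2,\ \ |\iota\operatorname{Re}(z-z')|\le\frac{\delta}{2N}\Big\}.$$
The set $\Delta$ is symmetric and contains $0$. Since $K\times[-1,1]y$ is totally bounded, $Q$ is covered by finitely many translates of $\Delta$.

By the definition of $\mathcal M$, there is $t_0$ such that $|\xi_0+\iota t_0-\eta|\le\delta/2$ and $S_0-t_0$ meets $B(z_0,r)$. By $(*)$, $t_0\in E$.

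Let $t\in E$ and $d=\operatorname{Re}(z-z')\in\Delta$. Then $S_0-t-d$ meets $B(z-d,r/2)\subset B(z',r)$. By $(*)$, $t+d\in E$ provided that $|\xi_0+\iota(t+d)-\eta|\le\delta$. By induction,
$$t_0+\Delta^{(N)}\subset E, \tag{6}$$
where $\Delta^{(N)}$ is the set of sums of $N$ elements of $\Delta$.

**Step 5: convexity.** We use the Hobby–Rice theorem [HR]: given $p$ integrable real functions on $[0,1]$, some $\pm1$-valued step function with at most $p$ sign changes is orthogonal to all of them. The consequence we need is a weak form of a theorem of Stromquist and Woodall [SW].

Let $\gamma:[0,1]\to\mathbb R^p$ be a polygonal path from $0$ to $q$. Suppose that $\int_J\gamma'=sq$, where $J$ is a union of at most $p+2$ intervals. Apply [HR] to the coordinates of $1_J\gamma'$. This splits $J$ into two parts with equal integrals, one of which consists of at most $p+1$ intervals. That part and its complement in $[0,1]$ realise the values $s/2$ and $1-s/2$, each with at most $p+2$ intervals.

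Starting from $s=0$ and $s=1$, we obtain every dyadic $s\in[0,1]$. Hence each such $sq$ is a sum of $p+2$ differences of points of $\gamma$.

Apply this to the paths of Step 4. All points $sq$, with $q\in Q$ and $|s|\le1$, lie within a fixed distance of $\Delta^{(2p+4)}$. By Carathéodory's theorem, the closed convex hull $C$ of $Q\cup(-Q)$ lies within a fixed distance of $\Delta^{(N)}$.

Being closed, convex and symmetric, $C$ is the sum of a subspace $V'\subset C$ and a bounded set. Every $a\perp V'$ is bounded on $Q$, so $V'^\perp\cap y^\perp=0$. Thus $V'$ contains a hyperplane $V$. By (6), $V$ lies within a fixed distance of $E$. Finally, $S_0$ meets $t+B(z_0,r/2)$ for each $t\in E$. ∎

## 5. Proof of Theorem 1

Adding a dummy variable if necessary, assume $p\ge2$. Write $W=W(G)$.

Suppose the theorem fails. Then there are points $y^n\in D\setminus\mathcal A_f$ whose orders are pairwise distinct modulo $W$. After passing to a subsequence and translating $\Omega$, we may assume $0\in\Omega$ and $0\ne y^n\to0$.

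Take a limit direction of $y^n$, project onto its orthogonal complement, and repeat. After a rotation and passage to a further subsequence, there is $s\le p$ such that
$$y^n_j>0\ \ (j\le s),\qquad y^n_j=0\ \ (j>s),\qquad y^n_{j+1}=o(y^n_j)\ \ (j<s). \tag{7}$$

Choose a ball $\Omega_0\subset\Omega$ centred at $0$, and put $f^*(z)=\overline{f(\bar z)}$. We apply §§3–4 to
$$\Phi=f\,f^*\prod_{j:\ \partial_jf\not\equiv0}\partial_jf\ \in AP_G(\Omega_0).$$
Note that $(f^*)_\xi=(f_\xi)^*$ and $(\partial_jf)_\xi=\partial_jf_\xi$.

We use three subsets of $K$:

* $O=\{\xi:F(\xi,0)\ne0\}$, a nonempty open set;
* $H$, the annihilator of $G\cap W$;
* $\mathcal N$, the set of $\xi$ for which $Z_\xi$ has an unstable component that contains a real point, is invariant under complex conjugation, and lies in $\{f_\xi=0\}$.

### Step 1: avoiding $\mathcal N$

*There is $\xi_*\in O$ such that, for every $\xi\in\xi_*+H$, the set $\{a\in\mathfrak g:\xi+\iota a\notin\mathcal N\}$ is dense in $\mathfrak g$.*

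For a line $L$, let $q_L:K\to K_L$ be the restriction map onto the dual of $G\cap L$. It is continuous and open. Its kernel $H_L$ is the closure of $\iota(L^\perp)$. Put
$$E_L=\{\eta\in K_L:\ q_L^{-1}(\eta)\subset\mathcal U\}.$$
We claim that
$$\mathcal N\subset\bigcup_Lq_L^{-1}(E_L). \tag{8}$$

Let $\xi\in\mathcal N$, with component $S$. Choose a generic $y$ in the nonempty open set $\Omega_0\setminus\mathcal A_f$. Then $S$ has positive distance from $\mathbb R^p+iy$, and by symmetry from $\mathbb R^p-iy$. Proposition 6 gives a hyperplane $L^\perp$ and a compact set $X$.

Let $h=\lim\iota v_n$ with $v_n\in L^\perp$. The set $S-v_n$ is an unstable component for $\xi+\iota v_n$, and it meets $X$. A subsequential limit is nonempty, so $\xi+h\in\mathcal U$ by Lemma 5(b). Thus $\xi+H_L\subset\mathcal U$, which proves (8).

Next, $E_L$ is meagre in $K_L$. Cover $\mathcal U$ by countably many closed nowhere dense sets $C_i$. Let $\eta\in E_L$. By Baire's theorem in the fibre, there are an index $i$ and a set $U$ in a fixed countable base of $K$ such that $\emptyset\ne U\cap q_L^{-1}(\eta)\subset C_i$. Hence
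$$\eta\in q_L(U)\setminus q_L(U\setminus C_i).$$
This set is nowhere dense, because $q_L(U\setminus C_i)$ is open and dense in $q_L(U)$.

In particular $E_L=\emptyset$ when $G\cap L=0$. So only countably many lines contribute to (8).

Suppose $G\cap L$ is free. Extend a basis of it to a rational basis of $\mathbb QG$. For any $\xi$, the map $a\mapsto q_L(\xi+\iota a)$ is then a coordinate projection, followed by reduction of each coordinate modulo $2\pi$ and a translation. It is continuous and open. Hence the preimage of $E_L$ is meagre in $\mathfrak g$.

Let $\mathcal N_1$ be the union of the sets $q_L^{-1}(E_L)$ with $G\cap L$ not free. It lies in $\mathcal U$, so it is meagre. It is $H$-invariant, since $H\subset H_L$ for these lines. The map $(\xi,a)\mapsto(\xi+\iota a,a)$ is a homeomorphism of $K\times\mathfrak g$, so $\{(\xi,a):\xi+\iota a\in\mathcal N_1\}$ is meagre. By the Kuratowski–Ulam theorem, its section over some $\xi_*\in O$ is meagre. The section is the same over every point of $\xi_*+H$.

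Step 1 now follows from (8) and Baire's theorem in $\mathfrak g$.

### Step 2: null pairs

Put $R_n=F(\cdot,y^{n+1})/F(\cdot,y^n)$ and $I_n=I_{R_n}$. Then $R_n\to1$ uniformly on compact subsets of $O$. Call $(\xi,a)\in K\times\mathfrak g$ *null* if $\xi\in O$, $\xi+\iota a\in O$, and
$$I_n(\xi',a')\to0\qquad\text{as }(n,\xi',a')\to(\infty,\xi,a).$$
It suffices to check this with $a'=a$. Indeed, $I_n(\xi',a')-I_n(\xi',a)$ is an increment along a path in a small compact neighbourhood of $\xi+\iota a$ in $O$.

If the whole path $\xi+\iota(ta)$, $0\le t\le 1$, lies in $O$, then $(\xi,a)$ is null.

For fixed $\xi$, let $\mathcal O_\xi=\{a\in\mathfrak g:\xi+\iota a\in O\}$. For $a,b\in\mathcal O_\xi$, write $a\sim b$ if $(\xi+\iota a,b-a)$ is null. By (3) this is an equivalence relation. Its classes are open, because each convex subset of $\mathcal O_\xi$ lies in one class.

### Step 3: moving in $\mathbb R^p$

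*If $\xi\notin\mathcal N$, then any two points of $\mathbb R^p$ at which $f_\xi\ne0$ are equivalent.*

The real analytic set $\{x\in\mathbb R^p:f_\xi(x)=0\}$ is a countable union of analytic submanifolds of dimension at most $p-1$. Consider a small connected piece $M$ of one of dimension $p-1$. Its complexification lies in a component $S$ of $Z_\xi$. This component is conjugation invariant and lies in $\{f_\xi=0\}$. Since $\xi\notin\mathcal N$, it is stable.

Let $j$ be the least index for which $\partial_j$ is not everywhere tangent to the smooth part of $S$. Proper analytic subsets of $S$ meet $M$ in sets of $(p-1)$-dimensional measure zero. So almost every $x_0\in M$ is a smooth point of $Z_\xi$ at which $\partial_j$ is transverse to $S$. Fix such a point.

Apply Lemma 5(a) at $x_0$ with $w=z_j$, and put $g_\eta=z_j-h_\eta$. For $\eta$ near $\xi$, each of the factors defining $\Phi_\eta$ is, in the box, a power of $g_\eta$ times a zero-free function. By the argument principle the exponents do not depend on $\eta$. In particular,
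$$f_\eta=g_\eta^{\,\mu}v_\eta,\qquad\mu\ge1,\qquad v_\eta\text{ zero-free}.$$
Both $f_\eta$ and $f_\eta^*$ vanish exactly on the graph of $h_\eta$. Hence $h_\eta$ is real at real points.

Let $l<j$. Since $\partial_lh_\xi=0$, the function $\partial_lf_\xi$ is divisible by $g_\xi^\mu$. Now $\partial_lf$ is either zero or a factor of $\Phi$, so $\partial_lf_\eta$ is divisible by $g_\eta^\mu$. This forces $\partial_lh_\eta=0$. Thus $h_\eta$ depends only on $z_{j+1},\dots,z_p$.

If $j>s$, then (7) gives $f_\xi(x_0+iy^n)=0$ for large $n$, which is impossible. So $j\le s$. By (7) and Cauchy's estimates,
$$\operatorname{Im}g_\eta(x+iy^n)=y^n_j+O\Big(\sum_{l>j}|y^n_l|\Big)>0$$
for large $n$, uniformly for $\eta$ near $\xi$ and for $x$ in a small real ball $U$ around $x_0$.

Let $x_1,x_2\in U$ be points where $f_\xi\neq0$. On the segment $[x_1,x_2]+iy^n$, the function $g_\eta$ takes values in the upper half-plane. Its values at the endpoints tend to nonzero limits as $(n,\eta)\to(\infty,\xi)$. So the increment of $\arg g_\eta$ along the segment has a limit. The same is true for $v_\eta$, and therefore for $f_\eta$. The quantity $I_n(\eta+\iota x_1,x_2-x_1)$ is the difference of two such increments, so it tends to $0$. Thus $x_1\sim x_2$.

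Let $Y\subset\mathbb R^p$ be the open set of points having a neighbourhood in which all non-zeros of $f_\xi$ are equivalent. It contains the non-zeros, which are dense. We have shown that its complement has $(p-1)$-dimensional Hausdorff measure zero, so $Y$ is connected. The class of the nearby non-zeros is a locally constant function on $Y$, hence constant. This proves Step 3.

### Step 4: moving in $\mathfrak g$

*If $\xi\in\xi_*+H$, then $\mathcal O_\xi$ is a single equivalence class.*

Suppose $a,a+x\in\mathcal O_\xi$ with $x\in\mathbb R^p$. By Step 1 there is $a'$ arbitrarily close to $a$ with $\xi+\iota a'\notin\mathcal N$. Openness of the classes and Step 3 give
$$a\sim a'\sim a'+x\sim a+x.$$
So the sets $\mathcal C+\mathbb R^p$, for distinct classes $\mathcal C$, are disjoint. They are open. They cover $\mathfrak g$, because every translate of $\iota\mathbb R^p$ meets $O$. Since $\mathfrak g$ is connected, there is only one class.

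### Step 5: conclusion

Choose $a\in\mathfrak g$ with kernel exactly $G\cap W$. This is possible because $\mathbb QG/W$ embeds in $\mathbb R$ as a rational vector space. Then $\iota(ta)\in H$ for all real $t$.

Let $C\subset O$ be a compact neighbourhood of $\xi_*$. Return times of a one-parameter subgroup of a compact group to a neighbourhood of $0$ have bounded gaps. So there are $\ell>0$ and $0=t_0<t_1<\dots\to\infty$ with $t_{k+1}-t_k\le\ell$ and $\xi_*+\iota(t_ka)\in C$.

Consider the pairs $(\xi,ta)$ with
$$\xi\in C\cap(\xi_*+H),\qquad0\le t\le\ell,\qquad\xi+\iota(ta)\in C .$$
They form a compact set, and all are null by Step 4. Hence $I_n\to0$ uniformly on this set.

Fix $n$ so large that $|I_n|<1$ there, and that the principal argument $\theta_n$ of $R_n$ satisfies $|\theta_n|<1$ on $C$. For these pairs,
$$I_n(\xi,ta)=\theta_n(\xi+\iota(ta))-\theta_n(\xi),$$
since the two sides agree modulo $2\pi$ and differ by less than $3$. Telescoping gives $|I_n(\xi_*,t_ka)|<2$ for all $k$.

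By (3), $a\big(c(y^{n+1})-c(y^n)\big)=0$. Thus $c(y^{n+1})-c(y^n)\in W$, contrary to the choice of the points $y^n$. ∎

## 6. The converse in Theorem 2

Suppose $\Gamma=G\cap L$ is not free. Identify $L$ with $\mathbb R$ by a unit vector $u$. We construct an entire almost periodic function of one variable with spectrum in $\Gamma$ and amoeba $\{0\}\cup\{2^{-n}:n\ge0\}$. Composing it with $\langle z-iy^*,u\rangle$, for any $y^*\in\Omega$, disproves (a).

Pontryagin's criterion says that a countable torsion-free abelian group is free if all its subgroups of finite rank are free [Fu, §19]. So $\Gamma$ has a subgroup $\Gamma_1$ of finite rank $l$ that is not finitely generated. In rational coordinates, $\Gamma_1$ is a non-discrete subgroup of $\mathbb R^l$.

Intersect $\Gamma_1$ with the identity component of its closure. We obtain a subgroup $\Gamma_0$ of rank $k\ge1$ which is dense in $\mathbb R^k$ in the coordinates of any rational basis. In this section $K$ is the dual of $\Gamma_0$.

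A *comb* of frequency $\lambda\in\Gamma_0$, $\lambda>0$, is a continuous real function $\tau$ on $\{(\xi,\theta)\in K\times\mathbb R:\chi_\lambda(\xi)=e^{i\theta}\}$ that is nondecreasing in $\theta$ and satisfies
$$\tau(\xi+\iota t,\theta+\lambda t)=\tau(\xi,\theta)+t,\qquad\tau(\xi,\theta)=\theta/\lambda+O(1).$$
Its divisor $D_\tau(\xi)=\sum_\theta[-\tau(\xi,\theta)]$ on $\mathbb R$ has density $\lambda/2\pi$ and depends continuously on $\xi$ in the vague topology. For example, $\tau=\theta/\lambda$ gives the zeros of $1-\chi_\lambda(\xi)e^{i\lambda z}$.

**Lemma 7.** *Let $\tau_1,\dots,\tau_k$ be combs of frequencies $\lambda_1,\dots,\lambda_k$. Let $\mu=\sum r_j\lambda_j\in\Gamma_0$ with $r_j\in\mathbb Q\cap(0,1)$. Then there is a comb $\tau$ of frequency $\mu$ with $D_\tau\le\sum D_{\tau_j}$.*

*Proof.* Define
$$\tau(\xi,\varphi)=\max\Big\{\min_j\tau_j(\xi,\theta_j):\ e^{i\theta_j}=\chi_{\lambda_j}(\xi),\ \sum r_j\theta_j\le\varphi\Big\}.$$
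The constraint gives $\min_j\theta_j/\lambda_j\le\varphi/\mu$, and it allows $\theta_j\in(\lambda_j\varphi/\mu-2\pi,\lambda_j\varphi/\mu]$. So $\tau=\varphi/\mu+O(1)$, and only tuples with $\theta_j=\lambda_j\varphi/\mu+O(1)$ matter.

If $q$ is a common denominator of the $r_j$, then $q(\varphi-\sum r_j\theta_j)\in2\pi\mathbb Z$. The constraint is therefore unchanged when $\varphi$ and the $\theta_j$ follow a small change of $\xi$ continuously. So $\tau$ is locally a maximum of finitely many continuous functions. Monotonicity and the translation rule are clear.

Fix $\xi$ and $t\in\mathbb R$. Let $\theta_j^-$ be the least $\theta$ with $\tau_j(\xi,\theta)\ge t$, and let $m_j$ be the number of $\theta$ with $\tau_j(\xi,\theta)=t$. Then $\tau(\xi,\varphi)=t$ exactly when
$$\sum r_j\theta_j^-\le\varphi<\sum r_j(\theta_j^-+2\pi m_j).$$
At most $\sum m_j$ points of a coset of $2\pi\mathbb Z$ satisfy this. ∎

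Choose a rational basis $\lambda_1,\dots,\lambda_k$ consisting of positive elements of $\Gamma_0$. Let $D_0(\xi)$ be the zero divisor of
$$P_\xi(z)=\prod_j\big(1-\chi_{\lambda_j}(\xi)e^{i\lambda_jz}\big)^k .$$
It comes from $k$ combs of each frequency $\lambda_j$. Arrange them in $k$ groups, each containing one comb of each frequency.

By density there is a rational basis $\mu_1,\dots,\mu_k\in\Gamma_0$ whose coordinates with respect to $(\lambda_j)$ all lie in $(0,1/k)$. Lemma 7, applied to the $j$-th group, gives a comb $\tau$ of frequency $k\mu_j$. Its divisor is the sum of the divisors of the $k$ combs $\tau(\xi,k\theta+2\pi l)$, $0\le l<k$, each of frequency $\mu_j$.

We again have $k$ combs for each element of a positive rational basis. Their total divisor $D_1$ satisfies $D_1\le D_0$ and has strictly smaller density. Iterating gives continuous families $D_0\ge D_1\ge\cdots$ in which every $D_n-D_{n+1}$ has positive density.

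Put
$$E(z,b)=(1-b/z)\exp\big(b(1-e^{-z^2})/z\big).$$
For $0<|b|\le1$ this function has a simple pole at $0$ and its only zero at $b$. It equals $1+O(|b|/|z|^2)$ on each horizontal strip outside a neighbourhood of $0$. Define
$$f_\xi(z)=P_\xi(z)\prod_{n\ge0}\ \prod_{x\in D_n(\xi)-D_{n+1}(\xi)}E(z-x,\,i2^{-n}).$$
The divisors $D_0(\xi)$ have uniformly bounded mass on unit intervals, so the product converges. Its poles are cancelled by $P_\xi$.

On a circle avoiding $D_0(\xi_0)$, the convergence is uniform for $\xi$ near $\xi_0$. Continuity of the divisors and the maximum principle show that $f_\xi$ depends continuously on $\xi$. Also $f_{\xi+\iota t}(z)=f_\xi(z+t)$. Hence $f_0$ is entire and almost periodic, with spectrum in $\Gamma_0$.

Its non-real zeros lie on the lines $\operatorname{Im}z=2^{-n}$, and every such line contains zeros. This proves Theorem 2. ∎

## 7. Proof of Theorem 3

### Part (a)

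The use of a zero-free neighbourhood and the argument principle comes from [JT] and [F]. We choose the neighbourhood uniformly in the segment and estimate the return time to it.

Let $y^0,y^1\in D$ and $\nu=y^1-y^0$. Choose $\xi$ with $F(\xi,y^0)\ne0$. The function $w\mapsto f_\xi(iy^0+w\nu)$ has at most countably many zeros, so it has none on some segment $t+i[0,1]$. Thus $F(\xi_0,\cdot)\ne0$ on $[y^0,y^1]$ for some $\xi_0\in K$.

By compactness of $D\times D$, there is one neighbourhood $U$ of $0$ in $K$ such that each segment in $D$ admits a point $\xi_0$ with
$$F\ne0\quad\text{on }(\xi_0+U)\times[y^0,y^1].$$
We may take $U=\{\xi:|\arg\chi_{\lambda^j}(\xi)|\le2\varepsilon,\ 1\le j\le k\}$, with $0<\varepsilon<1$ and rationally independent $\lambda^j\in G$. Define $U'$ in the same way with $\varepsilon$ in place of $2\varepsilon$.

Choose a real trigonometric polynomial $\psi=1+\sum_{\lambda\in\Lambda}\psi_\lambda\chi_\lambda$, with $\Lambda\subset G\setminus\{0\}$ finite, such that $\psi\le0$ outside $U'$. Put $\sigma=\min_{\Lambda}|\langle\lambda,\nu\rangle|$. If $\sigma>0$, then for every $\xi$,
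$$\int_0^\ell\psi(\xi+\iota(t\nu))\,dt\ge\ell-\frac{C_1}{\sigma},\qquad C_1=2\sum|\psi_\lambda| .$$
So every orbit in direction $\nu$ reaches every translate of $U'$ within time $\ell=2C_1/\sigma$.

Now let $y^0,y^1\notin\mathcal A_f$, and put $R=F(\cdot,y^0)/F(\cdot,y^1)$. For $\xi\in\xi_0+U$, let $\beta(\xi)$ be the increment of $\arg F(\xi,\cdot)$ along the segment from $y^1$ to $y^0$. This is a bounded continuous branch of $\arg R$ on $\xi_0+U$. When $\xi$ and $\xi+\iota a$ lie in $\xi_0+U$, put
$$N(\xi,a)=I_R(\xi,a)-\beta(\xi+\iota a)+\beta(\xi).$$
By (3), $N(\xi,a)=-a(d)+O(1)$.

The quantity $N$ is additive under concatenation and vanishes on paths contained in $\xi_0+U$. Moreover, $N(\xi,t\nu)\ge0$ for $t\ge0$. This is the argument principle for $f_\xi(iy^0+w\nu)$ on the rectangle $[0,t]+i[0,1]$.

If $a(\lambda^j)=0$ for all $j$, then $N(\xi_0,ta)=0$ for all $t$, and so $a(d)=0$. Hence $d=\sum r_j\lambda^j$ with $r\in\mathbb Q^k$.

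For the inequality we may assume $\sigma>0$. Choose $b\in\mathfrak g$ with $b(\lambda^j)=\varepsilon\operatorname{sign}r_j$. Starting in $\xi_0+U'$, move by $b$; this path stays in $\xi_0+U$. Then flow in direction $\nu$ back to $\xi_0+U'$, in time at most $\ell$. After $n$ repetitions,
$$0\le-n\varepsilon\sum|r_j|-t\langle d,\nu\rangle+O(1)\qquad\text{for some }t\in[0,n\ell].$$
Letting $n\to\infty$ gives $\varepsilon\sum|r_j|\le\ell\,|\langle d,\nu\rangle|$, which is (2).

Finally, for $p\ge2$ the unit vectors $\nu$ with $\min_\Lambda|\langle\lambda,\nu\rangle|\le t$ form a set of measure at most $C_2t$. A set of directions of measure $\omega$ therefore contains one for which this minimum exceeds $\omega/(2C_2)$. This gives $M=2CC_2/\omega$. ∎

### Part (b)

It suffices to treat $p=2$. Let $J_n$ consist of the integers $n^2+l$, where $1\le l\le n$ and the $l$-th binary digit of $1/\sqrt2$ is $1$. These sets are nonempty and pairwise disjoint. Put
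$$\alpha_n=2^{-n^2},\qquad\beta_n=\sum_{j\in J_n}2^{-j},\qquad\sigma_n=2^{-2n^2},\qquad\sigma_n'=\sigma_n/2 .$$
Then $\alpha_n-\sqrt2\beta_n=o(\alpha_n)$ and $\sigma_n=o(\alpha_n)$. Define
$$A_n(w)=\cos\alpha_nw,\qquad B_n(w)=\prod_{j\in J_n}\cos(2^{-j}\sqrt2\,w),$$
$$R_n^\varepsilon(z)=\big[A_n(z_1)\cos\sigma_nz_2+\varepsilon A_n'(z_1)\sin\sigma_nz_2\big]\,\big[B_n(z_1)\cos\sigma'_nz_2-\varepsilon B_n'(z_1)\sin\sigma'_nz_2\big].$$
The functions $A_n$ and $B_n$ have only real simple zeros, with densities $\alpha_n/\pi$ and $\sqrt2\beta_n/\pi$.

Let $\varepsilon>0$ and $\operatorname{Im}z=(0,t)$ with $t\neq0$. For $\sigma>0$, the imaginary part of $\tan\sigma z_2$ has the sign of $t$. So neither bracket vanishes. Each bracket is periodic in $x_1$ and $x_2$, hence bounded away from zero on this plane.

For a real periodic function $A$ with simple zeros and $\operatorname{Im}\kappa\ne0$, the argument of $A+\kappa A'$ changes by $-\pi\operatorname{sign}\operatorname{Im}\kappa$ between consecutive zeros of $A$. This gives the first coordinate of the order of each bracket. The second coordinate is found by fixing $z_1$ at a zero of $A_n$ or $B_n$, respectively. Thus the order of $R_n^\varepsilon$ at $(0,t)$ is
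$$-(\operatorname{sign}t)\,\big(\alpha_n-\sqrt2\beta_n,\ \sigma_n+\sigma_n'\big). \tag{9}$$

Put $g_0=\sin z_1\,\sin(\sqrt2z_1)\,\sin z_2$ and
$$g_n(z)=\frac{g_0(z)}{\prod_{m\le n}R_m^0(z)}\ \prod_{m\le n}R_m^{\varepsilon_m}(z_1-ib_m,\,z_2-ib_m).$$
The identity $\sin w=2^N\sin(2^{-N}w)\prod_{j=1}^N\cos(2^{-j}w)$ shows that the fraction is an exponential polynomial whose amoeba lies in the coordinate axes. Also, $g_n\to g_{n-1}$ uniformly on tubes with bounded base as $(b_n,\varepsilon_n)\to0$.

Write $y^n_\pm=(b_n,\ b_n\pm b_n/2)$. Choose inductively first $b_n\in(0,1/2)$ and then $\varepsilon_n>0$, so small that:

* the points $y^n_\pm$ lie in a ball about $0$ that misses the amoebas of the shifted factors with $m<n$;
* the amoeba of the $n$-th shifted factor misses $0$;
* $|g_n-g_{n-1}|\le2^{-n}\gamma_n$ for $|\operatorname{Im}z|\le n$, where $\gamma_n>0$ is the minimum of $1$ and the numbers $\inf_x|g_m(x+iy^m_\pm)|$, $1\le m<n$.

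Then $g_n$ converges to an entire almost periodic function $f$, and $|f-g_n|\le|g_n|/2$ on $\mathbb R^2+iy^n_\pm$. So $y^n_\pm\notin\mathcal A_f$, and $f$ and $g_n$ have the same orders at these points.

Every factor of $g_n$ other than the $n$-th shifted one has equal orders at $y^n_+$ and $y^n_-$. By (9),
$$d_n=c(y^n_+)-c(y^n_-)=-2\big(\alpha_n-\sqrt2\beta_n,\ \sigma_n+\sigma_n'\big),\qquad\|d_n\|=o(\alpha_n).$$
In the rational basis $(1,0),(\sqrt2,0),(0,1)$, the coordinate vector of $d_n$ has norm at least $2\alpha_n$. Any other choice of $\lambda^1,\dots,\lambda^k$ gives an equivalent norm on the rational span of the $d_n$. So $\|r\|/\|d\|$ is unbounded, although all the points $y^n_\pm$ lie in the unit ball. ∎
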